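\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[On difference quotients and anisotropic scaling laws]{On difference quotients and scaling laws for higher order laminates with anisotropic surface energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short, self-contained proof of the scaling laws of R\"uland, Tissot, Tribuzio and Zillinger for multi-well problems in which the surface energy controls a single directional derivative. The lower bound follows, for laminates of every order, by commuting two finite differences and integrating by parts. It needs neither Fourier multipliers nor a selection of good subdomains. The upper bound comes from one recursive formula which covers all directions, orders and dimensions. In particular, the known lower bound is sharp also for more than three wells.
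\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Microstructures in shape-memory alloys result from a competition. The elastic energy favours ever finer mixtures of the martensitic variants, while the surface energy charges for their interfaces. Since the work of Kohn and M\"uller \cite{KM92,KM94}, this competition has been quantified by scaling laws for the minimal energy. As little is known about the actual form of the surface energy, one would like to know how much of it such a law requires. R\"uland, Tissot, Tribuzio and Zillinger \cite{RTTZ25} showed that, for a family of models with nested laminates, one generic directional derivative is enough. Our aim is to give an elementary proof of their result.

\subsection{Sharp surface energies}

Let $d\ge2$, $\Omega=(0,1)^d$ and $\nu\in\mathbb S^{d-1}$, and let $\K\subset\R^{d\times d}$ be a finite set of wells. The energy is
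\[
E_\epsilon(u,\chi):=E_{el}(u,\chi)+\epsilon\|D_\nu\chi\|_{TV(\Omega)},\qquad E_{el}(u,\chi):=\int_\Omega|\nabla u-\chi|^2\,dx .
\]
The deformation $u$ belongs to $\A_F:=\{u\in H^1(\Omega;\R^d):u(x)=Fx\text{ on }\p\Omega\}$. The phase indicator $\chi$ belongs to $BV_\nu(\Omega;\K)$, which means that its derivative in the direction $\nu$ is a finite measure. We write
\[
\mathcal E_\epsilon(F):=\inf_{\chi\in BV_\nu(\Omega;\K)}\ \inf_{u\in\A_F}E_\epsilon(u,\chi).
\]

\subsubsection{Three wells}
The model case, which goes back to Lorent \cite{Lor01}, is $d=2$ with the wells $\K_3:=\{0,\diag(1,0),\diag(\frac12,1)\}$.

\begin{thm}[{\cite[Theorem 1]{RTTZ25}}]\label{thm:three}
Let $\K=\K_3$, $\nu\in\mathbb S^1$ and $\alpha\in(0,1)$. There are $C=C(\alpha)>0$ and $\epsilon_0=\epsilon_0(\alpha,\nu)>0$ such that the following holds for $\epsilon\in(0,\epsilon_0)$.
\begin{enumerate}
\item \emph{First order laminates.} If $F=\diag(\alpha,0)$, then
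\[
C^{-1}|\nu_1|^{\frac23}\epsilon^{\frac23}\le\mathcal E_\epsilon(F)\le C|\nu_1|^{\frac23}\epsilon^{\frac23}.
\]
\item \emph{Second order laminates.} If $F=\diag(\frac12,\alpha)$, then
\[
C^{-1}\big(|\nu_1|^{\frac12}\epsilon^{\frac12}+|\nu_2|^{\frac23}\epsilon^{\frac23}\big)\le\mathcal E_\epsilon(F)\le C\big(|\nu_1|^{\frac12}\epsilon^{\frac12}+|\nu_2|^{\frac23}\epsilon^{\frac23}\big).
\]
\end{enumerate}
\end{thm}

\subsubsection{An arbitrary number of wells}
For $2\le N\le d+1$ let $\K_N:=\{A_1,\dots,A_N\}$, where
\[
A_1:=0,\qquad A_{n+1}:=\diag(\underbrace{\tfrac12,\dots,\tfrac12}_{n-1},1,0,\dots,0).
\]
The laminates of order $\ell\in\{1,\dots,N-1\}$ form the set $\K_N^\ell$ of matrices
\begin{equation}\label{eq:F}
F=\diag(F_1,\dots,F_d)=\diag(\underbrace{\tfrac12,\dots,\tfrac12}_{\ell-1},\alpha,0,\dots,0),\qquad\alpha\in(0,1).
\end{equation}
Theorem \ref{thm:three} is the case $d=2$, $N=3$ of the next result, which we prove directly.

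\begin{thm}\label{thm:main}
Let $\K=\K_N$, $F\in\K_N^\ell$ and $\nu\in\mathbb S^{d-1}$. There are $C=C(d,F,\ell)>0$ and $\epsilon_0=\epsilon_0(d,F,\ell,\nu)>0$ such that for $\epsilon\in(0,\epsilon_0)$
\begin{equation}\label{eq:main}
C^{-1}\sum_{m=1}^\ell\big(|\nu_m|\epsilon\big)^{\frac2{\ell-m+3}}\le\mathcal E_\epsilon(F)\le C\sum_{m=1}^\ell\big(|\nu_m|\epsilon\big)^{\frac2{\ell-m+3}}.
\end{equation}
\end{thm}

The lower bound is \cite[Theorem 2]{RTTZ25}. The upper bound is proved there for $d=2$, and is expected but left open in general.

\subsubsection{Main ideas}
Let $\delta^2$ be the elastic energy. As the wells are diagonal, all derivatives of $u_j$ except $\p_ju_j$ have size $\delta$. Suppose that $\chi_{jj}$ barely changes under shifts of length $r$ along $e_j$, or along any direction not orthogonal to $e_j$. Then $\chi_{jj}$ is close to a difference quotient of $u_j$ with step $r$. Differences commute, so this quotient barely changes under shifts along $e_{j+1}$ of any length $\ll r/\delta$. An integration by parts passes this property from $\chi_{jj}$ to $\chi_{j+1,j+1}$. Thus each order of lamination enlarges the length scale by a factor of order $1/\delta$. The surface energy provides the first scale and the boundary condition limits the last one.

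For the upper bound we use a sawtooth whose period is a continuous parameter. For this parameter we substitute a power of the distance to the interfaces which have already been built. Averaging over translations of the sawtooth then replaces the decomposition into cells and the counting of interfaces.

\subsection{Fractional and diffuse surface energies}
The surface energy enters the lower bound only through a modulus of continuity of $\chi$. Other regularizations therefore need just a few more lines. For $s\in(0,\frac12)$ and $q\in[1,\infty)$ set
\begin{align*}
E^{\rm frac}_{\epsilon}(u,\chi)&:=E_{el}(u,\chi)+\epsilon[\chi]_s,\qquad[\chi]_s:=\Big(\sum_{k\in\Z^d}|k\cdot\nu|^{2s}|\hat\chi(k)|^2\Big)^{\frac1{2s}},\\
E^{\rm diff}_{\epsilon}(u,\chi)&:=E_{el}(u,\chi)+\epsilon^q\int_\Omega|\p_\nu\nabla u|^q\,dx,
\end{align*}
where $\hat\chi(k)$ are the Fourier coefficients of $\chi$. Both energies are minimized over all $u\in\A_F$ and measurable $\chi:\Omega\to\K_N$ for which they are finite.

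\begin{cor}\label{cor:other}
In the setting of Theorem \ref{thm:main}, both bounds in \eqref{eq:main} hold for $\inf E^{\rm frac}_\epsilon$, and the lower bound holds for $\inf E^{\rm diff}_\epsilon$. Here $C$ and $\epsilon_0$ also depend on $s$ or $q$, respectively.
\end{cor}

This contains \cite[Theorem 4]{RTTZ25} and the diffuse three-well lower bounds of that article. Its general comparison results for diffuse and discrete models \cite[Theorems 3 and 5]{RTTZ25} are separate statements, which we neither use nor reprove.

\subsection{Relation to the literature}
The lower bounds in \cite{RTTZ25} build on the Fourier bootstrap of R\"uland and Tribuzio \cite{RT22,RT23}. They combine a localization to cones, low and high frequency estimates, and a commutator estimate based on the Marcinkiewicz multiplier theorem. The plan of passing from one diagonal entry to the next is due to these works, and the identity \eqref{eq:wells} is taken from \cite{RTTZ25}. For the Tartar square with isotropic surface energy, Machill \cite{Mac26} recently replaced the cones by stripes and obtained a linear recursion by means of de la Vall\'ee Poussin kernels. This is the closest relative of our recursion \eqref{eq:recursion}. With differences no kernels are needed, since a Lipschitz nonlinearity enlarges a difference at most by its Lipschitz constant.

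Real-space lower bounds for second order laminates were given by Lorent \cite{Lor01} and by Hofmann, Machill and R\"uland \cite{HMR26}. The latter treat three wells with isotropic surface energy and general $p$-growth, by selecting good blocks, rows and rectangles for a piecewise affine approximation. Like them, we compare the increments of one component of $u$ along parallel lines, but we do so on the whole domain at once. The last step of our iteration is a form of the interpolation argument in \cite{KM94}. The use of a null Lagrangian on difference quotients, as in Lemma \ref{lem:transfer}, is familiar from \v Sver\'ak's work on differential inclusions \cite{Sve93}. Difference estimates for martensitic microstructures also appear in \cite{Sim18}.

The period-doubling cell and the exponent $\frac23$ in our construction are classical \cite{KM92,KM94,Con00}. Nested branching of every order was carried out cell by cell in \cite{RT23} for isotropic energies. The use of very fine laminates in the directions which are not penalized comes from \cite{RTTZ25}. For two variants in general domains we refer to \cite{CM26}. None of the cited results is used in the proofs below.

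\subsection{Outline of the article}
Section \ref{sec:prelim} contains notation and the sawtooth profile. Theorems \ref{thm:three} and \ref{thm:main} are proved in Section \ref{sec:sharp}, and Corollary \ref{cor:other} in Section \ref{sec:other}.

\section{Preliminaries}\label{sec:prelim}

From now on $F$ is as in \eqref{eq:F}, and $\chi_j:=\chi_{jj}\in[0,1]$. In Sections \ref{sec:prelim} and \ref{sec:sharp}, constants $C$ depend only on $d$, $F$ and $\ell$. We abbreviate
\[
\mu_m:=(|\nu_m|\epsilon)^{\frac1{\ell-m+3}},\qquad 1\le m\le\ell,
\]
so that the sum in \eqref{eq:main} equals $\sum_m\mu_m^2$.

\subsection{On the structure of the wells}
Let $S_\ell$ be the closure of the segment \eqref{eq:F}. Then $S_1$ joins $A_1$ to $A_2$, and $S_\ell$ joins the midpoint of $S_{\ell-1}$ to $A_{\ell+1}$. Two distinct points of $\bigcup_\ell S_\ell$ are rank-one connected, that is, differ in just one entry, exactly if they lie on a common segment. Hence the $\ell$-th lamination step adds precisely the matrices \eqref{eq:F}.

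Every $\chi\in\K_N$ satisfies
\begin{equation}\label{eq:wells}
4\chi_j(1-\chi_j)=\sum_{k=j+1}^d2^{j+1-k}\chi_k,\qquad1\le j\le d.
\end{equation}
Indeed, at $A_{n+1}$ both sides equal $1$ if $n>j$ and $0$ otherwise. Note that $t\mapsto4t(1-t)$ is $4$-Lipschitz on $[0,1]$, and that the coefficients on the right add up to at most $2$.

\subsection{Directional derivatives and differences}
Let $\Delta_hf:=f(\cdot+h)-f$ and $\Omega_t:=\Omega\cap(\Omega-t\nu)$. Recall that $\|D_\nu f\|_{TV(\Omega)}$ is the supremum of $\int_\Omega f\cdot\p_\nu\phi\,dx$ over $\phi\in C^1_c(\Omega)$ with $|\phi|\le1$. For $f\in L^1(\Omega)$ we have the standard inequalities
\begin{equation}\label{eq:BV}
\int_{\Omega_t}|\Delta_{t\nu}f|\,dx\le|t|\,\|D_\nu f\|_{TV(\Omega)},\qquad\|D_\nu f\|_{TV(\Omega)}\le\liminf_{t\downarrow0}\frac1t\int_{\Omega_t}|\Delta_{t\nu}f|\,dx.
\end{equation}
The first follows by mollifying and integrating along segments. The second follows by moving the difference onto $\phi$.

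We write $\|\cdot\|$ for the norm of $L^2(\T^d)$, where $\T^d=\R^d/\Z^d$. Inside a norm on $\T^d$, functions on $\Omega$ are extended periodically. Since $|\Omega\setminus\Omega_t|\le d|t|$, every $\chi\in BV_\nu(\Omega;\K_N)$ satisfies
\begin{equation}\label{eq:torus}
\|\Delta_{t\nu}\chi_j\|^2\le\|\Delta_{t\nu}\chi_j\|_{L^1(\T^d)}\le|t|\big(\|D_\nu\chi\|_{TV(\Omega)}+d\big).
\end{equation}

\subsection{A sawtooth with variable period}\label{sec:profile}
This subsection is needed only for the upper bound. Fix a volume fraction $a\in(0,1)$. For $p\in2^\Z$ and $\rho\in[p,2p]$ let $\sigma(\cdot,\rho)$ be the indicator function of
\[
\big([0,ap)\cup[b,b+ap)\big)+2p\Z,\qquad b:=p-(1-a)(\rho-p).
\]
As $\rho$ grows from $p$ to $2p$, the second interval slides to the left until it meets the first. At both ends of this range the set equals $[0,a\rho)+\rho\Z$, so $\sigma$ is well defined on $\R\times(0,\infty)$. The endpoints $\{0,ap,b,b+ap\}+2p\Z$ trace out a locally finite family of closed segments in this half-plane. Off their union $\Gamma$, the function $\sigma$ is locally constant. Let $G(t,\rho)$ be the distance from $(t,\rho)$ to $\Gamma$ in the maximum norm, and let
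\[
W(t,\rho):=\int_0^t\big(\sigma(t',\rho)-a\big)\,dt'.
\]

\begin{lem}\label{lem:profile}
The function $W$ is $1$-Lipschitz in each variable, and $0\le W(t,\rho)\le\rho$. For every interval $I$ of length one, $\rho\in(0,1]$ and $\lambda\ge0$,
\begin{equation}\label{eq:near}
|\{t\in I:G(t,\rho)\le\lambda\}|\le C\lambda/\rho.
\end{equation}
\end{lem}

\begin{proof}
Clearly $|\p_tW|\le1$. For $\rho\in[p,2p]$, the function $W(\cdot,\rho)$ is $2p$-periodic and equals $\min\{t,ap\}+\min\{(t-b)_+,ap\}-at$ on $[0,2p]$. Hence $0\le\p_\rho W\le1$ and $W\to0$ as $\rho\to0$, which gives $0\le W\le\rho$.

In \eqref{eq:near} we may assume $\lambda\le\rho/2$. A segment of $\Gamma$ within distance $\lambda$ of $I\times\{\rho\}$ then has $p\in[\rho/4,3\rho/2]$, so there are at most $C/\rho$ such segments. Each has slope $|dt/d\rho|\le1$, and so contributes a set of length at most $4\lambda$.
\end{proof}

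\section{Sharp surface energies -- Proofs of Theorems \ref{thm:three} and \ref{thm:main}}\label{sec:sharp}

\subsection{The lower bound}
Let $u\in\A_F$, let $\chi:\Omega\to\K_N$ be measurable, and put $\delta:=E_{el}(u,\chi)^{1/2}$. The map $v:=u-Fx$ vanishes on $\p\Omega$, so its periodic extension lies in $H^1(\T^d;\R^d)$. As $\chi$ is diagonal,
\begin{equation}\label{eq:rows}
\|\nabla v_j-(\chi_j-F_j)e_j\|\le\delta,\qquad\text{and in particular}\quad\|\p_iv_j\|\le\delta\quad\text{for }i\ne j.
\end{equation}
We first show that differences of one diagonal entry control those of the next.

\begin{lem}\label{lem:transfer}
For $1\le j<d$ and $h\in\R^d$ we have $\|\Delta_h\chi_{j+1}\|\le4\|\Delta_h\chi_j\|+10\delta$.
\end{lem}

\begin{proof}
Let $w:=\Delta_hv$ and $S:=\sum_{k>j}2^{j+1-k}\p_kw_k$. By \eqref{eq:rows} we have $\|\p_kw_k-\Delta_h\chi_k\|\le2\delta$, so \eqref{eq:wells} gives $\|S\|\le4\|\Delta_h\chi_j\|+4\delta$. For $i\ne k$, integration by parts (for smooth $w$, and then by density) and \eqref{eq:rows} yield
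\[
\Big|\int_{\T^d}\p_iw_i\,\p_kw_k\,dx\Big|=\Big|\int_{\T^d}\p_kw_i\,\p_iw_k\,dx\Big|\le4\delta^2.
\]
Expanding the square, we get $\|S\|^2\ge\|\p_{j+1}w_{j+1}\|^2-16\delta^2$. Therefore
\[
\|\Delta_h\chi_{j+1}\|\le\|\p_{j+1}w_{j+1}\|+2\delta\le\|S\|+6\delta\le4\|\Delta_h\chi_j\|+10\delta.\qedhere
\]
\end{proof}

The next estimate says that a small elastic energy forces fast oscillations along $\nu$.

\begin{prop}\label{prop:osc}
Let $1\le m\le\ell$ and $0<\mu\le|\nu_m|$, and set $T:=\mu^{\ell+1-m}/|\nu_m|$. Then
\[
\sup_{|t|\le T}\|\Delta_{t\nu}\chi_m\|+\frac{4\delta}\mu\ge8^{m-\ell}\alpha(1-\alpha).
\]
\end{prop}

\begin{proof}
Let $\eta^m:=\nu/\nu_m$ and $\eta^j:=e_j$ for $j>m$. Then $\eta^j\cdot e_j=1$ and $|\eta^j|\le1/\mu$. For $m\le j\le\ell$ put
\[
r_j:=\mu^{\ell+1-j},\qquad\omega_j:=\sup_{|t|\le r_j}\|\Delta_{t\eta^j}\chi_j\|,\qquad Q_j:=\frac1{r_j}\Delta_{r_j\eta^j}v_j.
\]
The supremum in the statement is $\omega_m$. Since $Q_j$ is the average of $\eta^j\cdot\nabla v_j(\cdot+t\eta^j)$ over $t\in(0,r_j)$, it follows from \eqref{eq:rows} that
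\begin{equation}\label{eq:quotient}
\|\chi_j-F_j-Q_j\|\le\omega_j+\delta/\mu.
\end{equation}

\emph{Step 1: From one scale to the next.} Let $m\le j<\ell$ and $h=te_{j+1}$ with $|t|\le r_{j+1}$. As differences commute,
\[
\|\Delta_hQ_j\|\le\frac2{r_j}\|\Delta_hv_j\|\le\frac{2r_{j+1}}{r_j}\|\p_{j+1}v_j\|\le\frac{2\delta}\mu.
\]
With \eqref{eq:quotient} this gives $\|\Delta_h\chi_j\|\le2\omega_j+4\delta/\mu$. Lemma \ref{lem:transfer} then shows that $\omega_{j+1}\le8\omega_j+26\delta/\mu$, and so
\begin{equation}\label{eq:recursion}
\omega_{j+1}+4\delta/\mu\le8\,(\omega_j+4\delta/\mu).
\end{equation}

\emph{Step 2: The largest scale.} Poincar\'e's inequality in a direction $e_i\ne e_\ell$ gives $\|v_\ell\|\le\|\p_iv_\ell\|\le\delta$. Hence $\|Q_\ell\|\le2\delta/\mu$, and $\|\chi_\ell-\alpha\|\le\omega_\ell+3\delta/\mu$ by \eqref{eq:quotient}. For $k>\ell$ we have $\int_\Omega\chi_k\,dx\le\delta$, because $F_k=0$ and $\p_kv_k$ has mean zero. Using \eqref{eq:wells} we obtain
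\[
\alpha(1-\alpha)\le\|\chi_\ell-\alpha\|+\int_\Omega\chi_\ell(1-\chi_\ell)\,dx\le\omega_\ell+\frac{3\delta}\mu+\frac\delta2\le\omega_\ell+\frac{4\delta}\mu.
\]
Applying \eqref{eq:recursion} $\ell-m$ times finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Fix any $m\le\ell$ with $\nu_m\ne0$. For small $\epsilon$ we may take $\mu=\mu_m$ in Proposition \ref{prop:osc}, and then $T=\epsilon/\mu_m^2$. By the Cauchy--Schwarz inequality and \eqref{eq:torus},
\[
\frac{64^{m-\ell}}{17}\alpha^2(1-\alpha)^2\le T\big(\|D_\nu\chi\|_{TV(\Omega)}+d\big)+\frac{\delta^2}{\mu_m^2}=\frac{E_\epsilon(u,\chi)+d\epsilon}{\mu_m^2}.
\]
Since $\epsilon/\mu_m^2\to0$ as $\epsilon\to0$, we conclude that $E_\epsilon(u,\chi)\ge C^{-1}\mu_m^2$ for $\epsilon<\epsilon_0(d,F,\ell,\nu)$. This inequality is trivial if $\nu_m=0$. Averaging it over $m=1,\dots,\ell$ gives the claim.
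\end{proof}

\subsection{The upper bound}
In this subsection $m$ is the first index in $\{1,\dots,\ell\}$ with $\nu_m\ne0$. If there is none, we put $m:=\ell+1$.

\begin{prop}\label{prop:upper}
For all $\mu\in(0,1)$ and $\epsilon>0$ there are $u\in\A_F$ and $\chi\in BV_\nu(\Omega;\K_N)$ with
\[
E_\epsilon(u,\chi)\le C\mu^2+C\epsilon\sum_{j=m}^\ell\frac{|\nu_j|+\mu^{1/2}}{\mu^{\ell+1-j}}.
\]
\end{prop}

\begin{proof}
We laminate in the directions $e_\ell,\dots,e_1$ in turn, with branching for $j\ge m$ and without it for $j<m$. The construction depends on translations $\tau\in(0,1)^\ell$, and it suffices to prove the estimate on average over $\tau$. We denote Lebesgue measure on $\Omega\times(0,1)^\ell$ by $\PP$ and the corresponding integral by $\EE$.

\emph{Step 1: The construction.} We define a typical period $r_j$, a local period $\rho_j(x)$, and a function $g_j(x)$ which plays the role of the distance to $\p\Omega$ and to the interfaces of the levels $j,\dots,\ell$. Start from $r_{\ell+1}:=1$ and $g_{\ell+1}:=\dist(\cdot,\p\Omega)$ on $\overline\Omega$. For $j=\ell,\dots,1$ set
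\[
z_j:=\max\Big\{\frac{g_{j+1}}{r_{j+1}},\mu^3\Big\},\qquad
\begin{cases}
r_j:=\mu r_{j+1},\quad\rho_j:=r_jz_j^{2/3}&\text{if }j\ge m,\\
r_j:=\mu^3r_{j+1},\quad\rho_j:=r_j&\text{if }j<m.
\end{cases}
\]
Let $\sigma_j(x)$, $W_j(x)$ and $G_j(x)$ be the values at the point $(x_j+\tau_j,\rho_j(x))$ of the functions $\sigma$, $W$ and $G$ from Section \ref{sec:profile}, taken with $a=F_j$. Finally, let
\[
g_j:=\min\{g_{j+1},G_j\}.
\]
The functions $\rho_j$ and $g_j$ are continuous in $(x,\tau)$. Moreover, $\mu^3r_{j+1}\le\rho_j\le1$, and $\rho_j$ does not depend on $\tau_j$. If $g_{j+1}$ is $1$-Lipschitz in $x$, then
\begin{equation}\label{eq:slope}
|\nabla\rho_j|\le\mu z_j^{-1/3}\le1,
\end{equation}
and so $g_j$ is $1$-Lipschitz as well. By induction this holds for all $j$.

With $\pi_j:=\prod_{i=j+1}^\ell(1-\sigma_i)$ we define $u:=Fx+v$ and $\chi:=\diag(\chi_1,\dots,\chi_d)$ by
\[
v_j:=\pi_j\min\{g_{j+1},W_j\},\qquad\chi_j:=F_j+\pi_j(\sigma_j-F_j)\qquad\text{for }j\le\ell,
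\]
and $v_j:=\chi_j:=0$ for $j>\ell$. Then $\chi(x)=A_{n+1}$, where $n$ is the largest index with $\sigma_n(x)=1$, and $n=0$ if there is none. The minimum in the definition of $v_j$ is $2$-Lipschitz and vanishes on the set $\{g_{j+1}=0\}\supset\p\Omega$. Off this set, $\pi_j$ is locally constant. Hence $v_j$ is $2$-Lipschitz and $u\in\A_F$.

\emph{Step 2: The volume near the interfaces.} We claim that
\begin{equation}\label{eq:volume}
\PP(g_j\le\lambda)\le C\lambda/r_j\qquad\text{for all }\lambda\ge0.
\end{equation}
This is clear for $j=\ell+1$. If it holds for $j+1$, then $\PP(z_j\le\lambda)\le C\lambda$. The negative moments of $z_j$ of order less than one are therefore bounded, and in particular
\begin{equation}\label{eq:moments}
\EE\big[z_j^{-2/3}\big]+\EE\big[z_j^{-5/6}\big]\le C,\qquad\EE\big[\rho_j^{-1}\big]\le C/r_j.
\end{equation}
Integrating first in $\tau_j$ and using \eqref{eq:near}, we find $\PP(G_j\le\lambda)\le C\lambda\,\EE[\rho_j^{-1}]\le C\lambda/r_j$. Since $r_j\le r_{j+1}$, this proves \eqref{eq:volume} for $j$.

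\emph{Step 3: The elastic energy.} Let $j\le\ell$, and consider the open set on which $g_{j+1}>\mu^3r_{j+1}$ and $g_j>0$. By \eqref{eq:volume}, its complement has $\PP$-measure at most $C\mu^3$. On this set $W_j\le\rho_j\le g_{j+1}$, so $v_j=\pi_jW_j$. Near a point outside $\Gamma$, the function $W$ is the sum of $(\sigma-a)t$ and a $1$-Lipschitz function of $\rho$. Hence, almost everywhere on this set,
\[
|\nabla v_j-(\chi_j-F_j)e_j|\le|\nabla\rho_j|.
\]
On the complement the left-hand side is at most $3$. By \eqref{eq:slope} and \eqref{eq:moments},
\[
\int E_{el}(u,\chi)\,d\tau\le C\mu^3+\mu^2\sum_{j=1}^\ell\EE\big[z_j^{-2/3}\big]\le C\mu^2.
\]

\emph{Step 4: The surface energy.} Let $t>0$ and $x\in\Omega_t$. If $\chi(x+t\nu)\ne\chi(x)$, then $\sigma_j(x+t\nu)\ne\sigma_j(x)$ for some $j$. The segment between the two arguments of $\sigma$ then meets $\Gamma$, so
\[
G_j(x)\le t|\nu_j|+|\Delta_{t\nu}\rho_j(x)|.
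\]
The right-hand side does not depend on $\tau_j$. Thus \eqref{eq:near} gives
\[
\int|\Delta_{t\nu}\chi(x)|\,d\tau\le C\sum_{j=1}^\ell\int\frac{t|\nu_j|+|\Delta_{t\nu}\rho_j(x)|}{\rho_j(x)}\,d\tau.
\]
We divide by $t$, integrate over $\Omega_t$ and let $t\downarrow0$. Using \eqref{eq:BV} and Fatou's lemma on the left, and dominated convergence on the right, we arrive at
\[
\int\|D_\nu\chi\|_{TV(\Omega)}\,d\tau\le C\sum_{j=1}^\ell\EE\Big[\frac{|\nu_j|+|\nabla\rho_j|}{\rho_j}\Big].
\]
The terms with $j<m$ vanish. For $j\ge m$, \eqref{eq:slope} and $z_j\ge\mu^3$ imply
\[
\frac{|\nabla\rho_j|}{\rho_j}\le\frac{\mu}{r_jz_j}\le\frac{\mu^{1/2}}{r_j}z_j^{-5/6}.
\]
By \eqref{eq:moments}, the $j$-th term is at most $C(|\nu_j|+\mu^{1/2})/r_j$, where $r_j=\mu^{\ell+1-j}$. Together with Step 3, this is the required estimate on average over $\tau$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
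If $m=\ell+1$, the sum in Proposition \ref{prop:upper} is empty, and $\mu\to0$ gives $\mathcal E_\epsilon(F)=0$. Otherwise take $\mu=\mu_m$, with $\epsilon$ so small that $\mu_m<\nu_m^2$. Every term of the sum is then at most $2|\nu_m|\mu_m^{m-\ell-1}=2\mu_m^2/\epsilon$. Hence $\mathcal E_\epsilon(F)\le C\mu_m^2$. This completes the proof of Theorem \ref{thm:main}, and with it that of Theorem \ref{thm:three}.
\end{proof}

\section{Fractional and diffuse surface energies -- Proof of Corollary \ref{cor:other}}\label{sec:other}

Constants may now also depend on $s$ or $q$. For the lower bounds we fix $m\le\ell$ with $\nu_m\ne0$ and apply Proposition \ref{prop:osc} with $\mu=\mu_m$ and $T=\epsilon/\mu_m^2$. As before, it suffices to bound the energy from below by $C^{-1}\mu_m^2$.

\begin{proof}[Proof for the fractional energy]
By Plancherel's theorem,
\begin{equation}\label{eq:plancherel}
\|\Delta_{t\nu}\chi\|^2=\sum_{k\in\Z^d}4\sin^2(\pi t\,k\cdot\nu)|\hat\chi(k)|^2\le C\big(|t|[\chi]_s\big)^{2s}.
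\end{equation}
With $X:=E^{\rm frac}_\epsilon(u,\chi)/\mu_m^2$, Proposition \ref{prop:osc} gives $1\le C(X^s+X^{1/2})$. Hence $X\ge C^{-1}$.

For the upper bound we integrate the identity in \eqref{eq:plancherel} against $t^{-1-2s}$. With $P:=\|D_\nu\chi\|_{TV(\Omega)}+d$, estimate \eqref{eq:torus} yields
\[
[\chi]_s^{2s}\le C\int_0^\infty\frac{\|\Delta_{t\nu}\chi\|^2}{t^{1+2s}}\,dt\le C\int_0^\infty\frac{\min\{1,tP\}}{t^{1+2s}}\,dt\le CP^{2s}.
\]
Thus $E^{\rm frac}_\epsilon\le C(E_\epsilon+\epsilon)$, and Theorem \ref{thm:main} gives the claim unless $\nu_1=\dots=\nu_\ell=0$. In that case all $\rho_j$ in the proof of Proposition \ref{prop:upper} are constant. Then $\chi$ depends only on $x_1,\dots,x_\ell$, so $[\chi]_s=0$ and the infimum vanishes.
\end{proof}

\begin{proof}[Proof for the diffuse energy]
Let $E:=E^{\rm diff}_\epsilon(u,\chi)$ and $|t|\le\epsilon$, so that $\int_{\Omega_t}|\Delta_{t\nu}\nabla u|^q\,dx\le E$. Distinct wells have distance at least one. If $x\in\Omega_t$ and $\chi(x+t\nu)\ne\chi(x)$, then one of the numbers
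\[
|\nabla u-\chi|(x),\qquad|\nabla u-\chi|(x+t\nu),\qquad|\Delta_{t\nu}\nabla u(x)|
\]
is at least $\frac13$. Chebyshev's inequality gives $\|\Delta_{t\nu}\chi_m\|_{L^1(\T^d)}\le C(E+\epsilon)$. A shift of length at most $T$ splits into $\lceil\mu_m^{-2}\rceil$ shifts of length at most $\epsilon$, whence
\[
\sup_{|t|\le T}\|\Delta_{t\nu}\chi_m\|^2\le\sup_{|t|\le T}\|\Delta_{t\nu}\chi_m\|_{L^1(\T^d)}\le C\mu_m^{-2}(E+\epsilon).
\]
Proposition \ref{prop:osc} now shows that $\mu_m^2\le C(E+\epsilon)$. For small $\epsilon$ the last term is absorbed on the left.
\end{proof}

\end{document}
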